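\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\def\itemn#1{\item[\hspace{0.6mm}{\rm (#1)}]}
\def\no{\noindent}
\def\cO{{\cal O}}
\def\bZ{{\mathbb Z}}
\def\bA{{\mathbb A}}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\newtheorem{counter}[subsubsection]{$\!\!$}
\newenvironment{defi}{\begin{counter}\rm{\bf Definition.}}{\end{counter}}
\newenvironment{lemm}{\begin{counter}{\bf Lemma.}}{\end{counter}}
\newenvironment{prop}{\begin{counter}{\bf Proposition.}}{\end{counter}}
\newenvironment{theo}{\begin{counter}{\bf Theorem.}}{\end{counter}}
\newenvironment{proo}{{\flushleft\bf Proof:}}{\hfill$\square$\vspace{4mm}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

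\begin{document}

\begin{center}
{\bf\Large Effective models by pinching}

\bigskip

{\em Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\begin{center}
{\bf Abstract}
\end{center}

A flat group scheme $G$ over a discrete valuation ring $R$ may act on a
scheme $X$ faithfully on the generic fibre but not on the special fibre.
We give a short proof of Romagny's theorem on the representability of the
schematic image of $G$ in $\Aut_R(X)$. For proper $G$, the image is
obtained by pinching the special fibre of $G$ repeatedly, and a Fitting
ideal bounds the number of steps. The finiteness condition on the kernel
in the original statement turns out to be automatic. For affine $X$, the
image is described by matrix coefficients. The original affine statement
is false for some groups that are not quasi-compact. We give a
counter-example and determine exactly when it holds.

\section{Introduction}

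This note is about group actions that degenerate. Let $R$ be a discrete
valuation ring, with fraction field $K$ and residue field $k$, and let a
flat $R$-group scheme $G$ act on a flat $R$-scheme $X$. An action which is
faithful over $K$ often has a kernel over $k$. The remedy is to replace $G$
by its schematic image in the sheaf $\Aut_R(X)$, called the {\em effective
model}. As this sheaf is rarely representable, one must prove that the
effective model is a scheme. This is the main theorem of Romagny's
article~\cite{Ro2}. We prove it in the following form.

\bigskip

\no{\bf Theorem A.}
{\em Let $G$ be a flat $R$-group scheme acting on an $R$-scheme $X$,
faithfully on the generic fibre. Write $N$ for the kernel of the action and
$G'$ for the schematic image of $G$ in $\Aut_R(X)$.

\smallskip

\no{\rm (i)} Suppose that $G$ is proper and that $X$ is locally of finite
type, separated, flat and pure. Then $N$ is finite, $G'$ is a proper flat
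group scheme, and $G\to G'$ is finite.

\smallskip

\no{\rm (ii)} Suppose that $G$ is locally of finite type and that
$X=\Spec(A)$, where the map from $A$ to the product of its finite flat
quotients is universally injective. If $G$ is quasi-compact, then $G'$ is a
flat affine group scheme, and it is finite if $G$ is finite. In general,
$G'$ is a scheme if and only if only finitely many connected components of
$G_K$ contain the identity of $X_k$ in their schematic closure. It is then
a flat group scheme.}

\bigskip

Theorem A(i) of \cite{Ro2} says that $G'$ is a flat group scheme of finite
type if and only if $N_k$ is finite, and that it is then proper. Our part
(i) contains this, since it shows that both conditions always hold.

Theorem A(ii) of \cite{Ro2} says that $G'$ is a flat group scheme whenever
$G$ is pure, and that it is quasi-compact, affine or finite if $G$ is.
{\em Without quasi-compactness the first assertion is false}: it fails for
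$\bZ$ acting on $\bA^1_{\bZ_p}$ by translations
(see~\ref{counterexample}). Our part (ii) proves that assertion in every
case where it is true, together with the three supplements, and does not
assume that $G$ is pure.

The proof in \cite{Ro2} approximates $X$ by its finite flat subschemes. It
shows that they are universally dense and that $X$ can be reassembled from
them (Theorem B there). This uses the Raynaud--Gruson projectivity theorem,
a theorem of Eisenbud and Hochster, and bounds on Hilbert--Samuel
multiplicities. The image is then built as a limit of images in Weil
restrictions. None of these steps occurs below.

For part (i) we work on $G$ instead. While the action on the special fibre
is not faithful, we pinch together the points and infinitesimal directions
that act in the same way. The action descends for formal reasons. This
gives finite morphisms $G\to\Gamma_1\to\Gamma_2\to\cdots$, and the only
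issue is termination. It follows from the inclusion
$$
\pi^\ell\,\cO_G\subset\cO_{\Gamma_i}\qquad\mbox{for all $i$,}
$$
where $\pi$ is a uniformizer and $\ell$ is the length of $\cO(N)/R$. Purity
serves only to show that $\Aut_R(X)$ has closed diagonal. Beyond standard
facts, we import two results: the existence of pinchings, and the fact
that separated group algebraic spaces over $R$ are schemes. Neither is
needed when $G$ is finite, since the pinchings are then spectra of fibre
products of rings. Part (ii) is linear algebra.

Finite groups were first treated in \cite{Ro1}, under additional
assumptions on $X$ and also by means of finite flat subschemes. Effective
models were studied further by Tossici \cite{To}, and over more general
bases by Lorenzini and Schr\"oer \cite{LS}. Closest to our part (ii) is the
study of images of representations of flat affine group schemes by Duong,
Hai and dos Santos \cite{DHS}.

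\subsection{Overview of the article}

Section~\ref{complements} collects preliminaries and proves that the
diagonal of $\Aut_R(X)$ is closed (proposition~\ref{diagonal}).
Section~\ref{proper} proves the inclusion above
(proposition~\ref{conductor}) and part (i) of Theorem A
(theorem~\ref{main_proper}). Section~\ref{affine}, which is independent of
section~\ref{proper}, proves part (ii) (theorem~\ref{main_affine}).
Section~\ref{examples} gives the counter-example and shows that the
exponent $\ell$ is optimal.

\subsection{Notations and conventions}

We keep $R,K,k,\pi$ as above and let $p\ge0$ be the characteristic of $k$.
Unadorned products and tensor products are over $R$. We write
$F=\Aut_R(X)$, and $\lg$ for length. A morphism to $F$ is a {\em closed
immersion} if its pullback to every scheme over $F$ is one. A scheme $X$
locally of finite type over $R$ is {\em pure} \cite{RG} if, after
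henselizing $R$, every associated point of $X_K$ specializes to a point of
$X_k$. References to \cite{Ro2} are to the arXiv version dated September
28, 2009.

\subsection{Acknowledgements}

Several ingredients are borrowed. The proof of proposition~\ref{diagonal}
follows \cite{SGA3}, VIII, \S6 and \cite{Ro2}, lemma 4.2.2, with a
completion in place of the projectivity theorem. Factoring a finite
morphism into successive quotients goes back to Grothendieck \cite{Gr}.
Building quotients from Frobenius and pinching is the method of Koll\'ar
\cite{Ko}. Comparing conductors with Fitting ideals is familiar from the
theory of double points \cite{KLU}. The use of torsion prime to $p$ to
prove that a kernel is finite is classical; a recent instance is in
\cite{DN}, \S3.

\tableofcontents

\section{Complements on closures and purity}\label{complements}

\subsection{Schematic closures}

Following Raynaud \cite{Ra}, the {\em schematic closure} $\bar H$ of a
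subsheaf $H\subset F_K$ is the fppf subsheaf of $F$ generated by the
morphisms $T\to F$, with $T$ a flat $R$-scheme, that send $T_K$ into $H$.
Its generic fibre is $H$. Products of flat schemes are flat, so $\bar H$ is
a subgroup of $F$ if $H$ is a subgroup of $F_K$. By definition, the
schematic image in Theorem A is $G'=\bar{G_K}$.

\begin{lemm}\label{recognition}
Let $\Gamma$ be a flat algebraic space over $R$ and $\Gamma\to F$ a closed
immersion. Then $\Gamma$ is the schematic closure of $\Gamma_K$.
\end{lemm}

\begin{proo}
The \'etale charts of $\Gamma$ are flat schemes, so $\Gamma$ lies in the
closure. Conversely, let $T$ be flat and let $T\to F$ send $T_K$ into
$\Gamma_K$. Then $\Gamma\times_FT$ is a closed subscheme of $T$ containing
$T_K$, so it equals $T$.
\end{proo}

\subsection{Linear forms}

\begin{defi}
An $R$-module $A$ {\em has enough forms} if there is a linear map
$A\to R^I$, for some set $I$, which is injective and remains so modulo
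$\pi$. If $B$ is an $R$-algebra, the {\em coefficients} of
$z\in B\otimes A$ are the elements $(1\otimes\lambda)(z)\in B$, for
$\lambda\in\Hom_R(A,R)$.
\end{defi}

A product of finite free modules has the form $R^I$, so the ring $A$ of
Theorem A(ii) has enough forms.

\begin{lemm}\label{forms}
Let $A$ be a flat $R$-module.
\begin{trivlist}
\itemn{1} If $A$ has enough forms and $V\subset A_K$ is a
finite-dimensional subspace, then $V\cap A$ is a finite free direct summand
of $A$.
\itemn{2} If $A$ has enough forms, every $z\in B\otimes A$ is a finite sum
$\sum b_j\otimes a_j$ in which the $b_j$ are coefficients of $z$. In
particular, $z=0$ if and only if its coefficients vanish.
\itemn{3} If $R$ is complete and $\bigcap\pi^nA=0$, then $A$ has enough
forms.
\end{trivlist}
\end{lemm}

\begin{proo}
(1) Put $L=V\cap A$. As $L$ has finite rank, $L\to R^J$ is injective for
some finite $J\subset I$, so $L$ is finite free. As $A/L$ is torsion-free,
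$L/\pi L\subset A/\pi A\subset k^I$. After enlarging $J$, the map
$L\to R^J$ is therefore injective modulo $\pi$, hence has a retraction.
Composing it with $A\to R^J$ gives a retraction $A\to L$.

\no(2) The element $z$ lies in $B\otimes L$ for some such $L$. Expand it in
a basis of $L$, and extend the dual basis to $A$ using (1).

\no(3) Lift a $k$-basis of $A/\pi A$ to a family $(e_i)_{i\in I}$ in $A$.
By flatness it is a basis of $A/\pi^nA$ over $R/\pi^n$ for all $n$. In the
limit, the coordinates give a map $A\to R^I$ which is injective modulo
every $\pi^n$, hence injective.
\end{proo}

\subsection{Application to the diagonal of $\Aut_R(X)$}

\begin{prop}\label{diagonal}
Let $X$ be locally of finite type, separated, flat and pure over $R$. For
every $R$-scheme $T$ and all $f,g\in F(T)$, the condition $f=g$ defines a
closed subscheme of $T$.
\end{prop}

\begin{proo}
Closed subschemes satisfy fpqc descent, so we may extend scalars to the
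completion $\hat R$. We first check that $X$ stays pure. For this we may
assume $R$ henselian, so that $K$ is separably closed in $\hat K$. An
associated point of $X_{\hat K}$ is a generic point of $Y_{\hat K}$, where
$Y\subset X$ is the reduced closure of an associated point of $X_K$
(\cite{EGA}, IV.4.2.7). The scheme $Y_{\hat K}$ is irreducible
(\cite{EGA}, IV.4.3.2) and dense in $Y_{\hat R}$, whose special fibre $Y_k$
is nonempty. This proves purity.

So let $R$ be complete. Each $x\in X_k$ has an affine neighbourhood
$U_x=\Spec(A_x)$ all of whose associated points specialize to $x$: start
from any affine neighbourhood, remove the closures of the finitely many
other associated points, and shrink. Then $A_x\subset\cO_{X,x}$. By Krull's
intersection theorem and lemma~\ref{forms}(3), $A_x$ has enough forms.

The union $W$ of the $U_x$ contains $X_k$. By purity it contains the
associated points of $X_K$. Thus $W$ is schematically dense in both fibres,
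hence in $X$ after any base change (\cite{EGA}, IV.11.10.10). Since $X$ is
separated, $f$ and $g$ agree over a $T$-scheme $T'$ if and only if they
agree on each $T'\times U_x$.

We may assume $T=\Spec(B)$. The equalizer of $f$ and $g$ in $T\times U_x$
is defined by an ideal $J_x\subset B\otimes A_x$. By lemma~\ref{forms}(2),
$J_x$ vanishes in $B'\otimes A_x$, for a $B$-algebra $B'$, if and only if
the coefficients of its elements vanish in $B'$. These coefficients, for
all $x$, generate the ideal of the required subscheme.
\end{proo}

\section{Pinching a proper group scheme}\label{proper}

In this section $G$ and $X$ are as in Theorem A(i). By
proposition~\ref{diagonal}, $N$ is a closed subgroup scheme of $G$. For the
same reason, two morphisms from a flat algebraic space to $F$ are equal if
they agree on the generic fibre.

\subsection{Kernels}

\begin{prop}\label{kernel}
The group scheme $N$ is finite over $R$. If $p=0$, then $N_k$ is trivial.
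\end{prop}

\begin{proo}
It suffices to show that $N(\bar k)$ has no element of prime order
$d\ne p$. Indeed, the abelian variety $(N^0_{\bar k})_{\rm red}$ is then
zero, so $N$ is proper and quasi-finite, hence finite. If $p=0$, the group
$N_k$ is moreover reduced and $N(\bar k)$ is trivial.

Suppose there is such an element. As $G$ is flat, its underlying point is a
specialization of a point of $G_K$. After extending $R$ to a complete
discrete valuation ring (\cite{EGA}, II.7.1.9), we get $g\in G(R)$ whose
reduction lies in $N(k)$ and has order $d$. We shall use only that $N$ is
closed with trivial generic fibre, which survives this extension.

Let $U_n$ be the kernel of $G(R/\pi^n)\to G(k)$, so that
$U=\varprojlim U_n$ is the kernel of $G(R)\to G(k)$. The kernel of
$U_{n+1}\to U_n$ is a $k$-vector space, central in $U_{n+1}$. If $p>0$, it
follows that $U_n$ is killed by $p^n$. If $p=0$, then $G$ is smooth, so
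$U_{n+1}\to U_n$ is onto and $U_n$ is an iterated central extension of
$\mathbb Q$-vector spaces. In both cases the $d$-th power map is bijective
on $U_n$, hence on $U$. Let $w\in U$ be the $d$-th root of $g^d$. By
uniqueness $w$ commutes with $g$. So $h=gw^{-1}$ satisfies $h^d=1$ and has
the same reduction as $g$.

Suppose that $h$ acts trivially on $X$ modulo $\pi^n$, as it does for
$n=1$. Modulo $\pi^{n+1}$ it acts on the structure sheaf by $1+\delta$,
where $\delta$ is $R$-linear with image in $\pi^n\cO_X$. Then $\delta^2=0$
and $1=(1+\delta)^d=1+d\delta$, so $\delta=0$. By induction
$h\in N(R/\pi^n)$ for all $n$, and $h\in N(R)$ since $N$ is closed. Thus
$h_K=1$, whence $h=1$, a contradiction.
\end{proo}

As $N$ is finite and $N_K$ is trivial, the $R$-module $\cO(N)/R$ has finite
length, which we denote by $\ell$. We let $m$ be the largest length of a
local ring of $G_k$ at a generic point.

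\subsection{Models and their conductors}

\begin{defi}
A {\em model} is a factorization
$G\xrightarrow{u}\Gamma\xrightarrow{\gamma}F$ of the action, where $\Gamma$
is a proper flat algebraic space over $R$, the morphism $u$ is finite and
surjective, $u_K$ is an isomorphism, and the action of $G$ on itself by
left translations descends to $\Gamma$. The model is {\em radicial} if
$\Gamma_k$ is a scheme and $\gamma_k$ is injective on geometric points.
\end{defi}

The group $G$ is itself a model. We do not ask that a model be a group.
The morphism $\gamma$ is $G$-equivariant, because $\gamma_K$ is.

\begin{prop}\label{conductor}
Let $\Gamma$ be a model, $\Spec(B)\to\Gamma$ an \'etale morphism, and
$\Spec(C)=G\times_\Gamma\Spec(B)$, so that $B\subset C$. Then:
\begin{trivlist}
\itemn{1} $\pi^\ell C\subset B$;
\itemn{2} for every prime $\mathfrak p$ of $B$ minimal over $\pi B$, we
have $\lg_{B_{\mathfrak p}}(C_{\mathfrak p}/B_{\mathfrak p})\le
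\ell(\ell+1)m$.
\end{trivlist}
\end{prop}

\begin{proo}
The scheme $\Spec(C\otimes_BC)=\Spec(C)\times_\Gamma G$ is closed in
$\Spec(C)\times G$. It is contained in
$\Spec(C)\times_FG\simeq\Spec(C)\times N$. Hence there is a surjection of
$C$-algebras
\begin{equation}\label{surjection}
C\otimes\cO(N)\longrightarrow C\otimes_BC .
\end{equation}

\no(1) Put $M=C/B$. Dividing both sides of (\ref{surjection}) by
$C\otimes1$ shows that $C\otimes_BM$ is a quotient of
$C\otimes(\cO(N)/R)$, whose zeroth Fitting ideal is $\pi^\ell C$. Fitting
ideals grow under passage to a quotient, commute with base change, and the
zeroth one lies in the annihilator. Therefore
$$
\pi^\ell C\subset\Fitt_0(C\otimes_BM)=\Fitt_0(M)\,C\subset\Ann_B(M)\,C
\subset B .
$$

\no(2) Localize $B$ and $C$ at $\mathfrak p$. Then $C/\pi C$ is artinian.
Its local factors are local rings of an \'etale $G_k$-scheme at generic
points, so they have length at most $m$. By (\ref{surjection}), the fibres
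of $\Spec(C)\to\Spec(B)$ have degree at most $\ell+1$. In particular, the
residue degrees over $B$ of these factors add up to at most $\ell+1$. Thus
$\lg_B(C/\pi C)\le(\ell+1)m$, and by (1) we get
$\lg_B(C/B)\le\lg_B(C/\pi^\ell C)\le\ell(\ell+1)m$.
\end{proo}

\subsection{Contracting the special fibre}

We use the following form of the pinching theorem. See \cite{Ar}, theorem
6.1, \cite{Ko}, theorem 38, and \cite{TT}; for schemes, see \cite{Fe}, 4.4
and 5.4.

\begin{theo}\label{pinching}{\bf (Artin, Ferrand)}
Let $\Gamma$ be a separated algebraic space of finite type over $R$, let
$Z\subset\Gamma$ be a closed subspace, and let $Z\to Q$ be a finite
surjection onto an $R$-scheme of finite type. The pushout
$\Gamma'=\Gamma\amalg_ZQ$ exists as an algebraic space of finite type over
$R$. The morphism $v:\Gamma\to\Gamma'$ is finite and surjective,
$Q\to\Gamma'$ is a closed immersion, $v$ identifies $\Gamma\setminus Z$
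with $\Gamma'\setminus Q$, and
$\cO_{\Gamma'}=v_*\cO_\Gamma\times_{v_*\cO_Z}\cO_Q$. The square remains a
pushout after any flat base change on $\Gamma'$.
\end{theo}

A morphism $T\to F$ is an invertible element of the monoid
$\Hom_R(T\times X,X)$. So compatible morphisms to $F$ descend to any
colimit whose formation commutes with the product by $X$.

\begin{defi}
A {\em contraction} of a model $\Gamma$ is a $G_k$-equivariant
factorization $\Gamma_k\xrightarrow{q}Q\to F$ of $\gamma_k$, where $Q$ is a
$k$-scheme of finite type, $q$ is finite and surjective,
$\cO_Q\to q_*\cO_{\Gamma_k}$ is injective, and $Q\to F$ is injective on
geometric points. It is {\em strict} if $q$ is not an isomorphism.
\end{defi}

\begin{lemm}\label{contraction}
Let $\Gamma$ be a model such that $\gamma_k$ is not a monomorphism. If
$\Gamma=G$, or if $p>0$ and $\Gamma$ is radicial, then $\Gamma$ has a
strict contraction.
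\end{lemm}

\begin{proo}
If $\Gamma=G$, take $Q=G_k/N_k$. Otherwise put $Y=\Gamma_k$ and
$E=Y\times_FY$. By proposition~\ref{diagonal}, $E$ is a closed subscheme of
$Y\times_kY$. It has the same points as the diagonal. So $E$ and $Y$ have
the same underlying space, and the two maps
$\pr_1^*,\pr_2^*:\cO_Y\to\cO_E$ agree modulo a nilpotent ideal. Their
equalizer $\cO_Q\subset\cO_Y$ therefore contains all $p^n$-th powers, for
some $n$.

For an affine open $V\subset Y$, it follows that $V\to\Spec\cO_Q(V)$ is a
finite universal homeomorphism, and $\cO_Q(V)$ is of finite type by the
Artin--Tate lemma. Equalizers commute with localization, so
$Q=(|Y|,\cO_Q)$ is a $k$-scheme of finite type. They also commute with
tensor products over $k$. Hence, for every $k$-scheme $T$, the scheme
$Q\times_kT$ is the coequalizer of
$E\times_kT\rightrightarrows Y\times_kT$: the three underlying spaces
coincide, and its structure sheaf is the equalizer.

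Taking $T=X_k$, we see that $\gamma_k$ factors through $Q$. Taking $T=G_k$,
we see that the action of $G_k$ descends to $Q$, since $E$ is
$G_k$-stable. This is a contraction. If it were not strict we would have
$\pr_1=\pr_2$, and $\gamma_k$ would be a monomorphism.
\end{proo}

\begin{lemm}\label{step}
Let $q:\Gamma_k\to Q$ be a strict contraction of a model $\Gamma$. Then
$\Gamma'=\Gamma\amalg_{\Gamma_k}Q$ is a radicial model, and the support of
$v_*\cO_\Gamma/\cO_{\Gamma'}$ is the whole special fibre of $\Gamma'$.
\end{lemm}

\begin{proo}
By theorem~\ref{pinching}, $\cO_{\Gamma'}$ consists of the sections of
$v_*\cO_\Gamma$ whose reduction modulo $\pi$ lies in $\cO_Q$. So $\Gamma'$
is flat and $v_K$ is an isomorphism. As $v$ is finite and surjective,
$\Gamma'$ is proper. Since $X$ and $G$ are flat, the pushout commutes with
the products by $X$ and by $G$. Hence the morphisms from $\Gamma$ and $Q$
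to $F$ glue, and so do the actions of $G$. Thus $\Gamma'$ is a model. Its
special fibre is a nilpotent thickening of $Q$, so it is a scheme
(\cite{Kn}, III.3.6) and $\Gamma'$ is radicial.

Finally, $v_*\cO_\Gamma/\cO_{\Gamma'}=q_*\cO_{\Gamma_k}/\cO_Q$ is nonzero.
Its support is all of $Q$, because $q$ is equivariant and $G(\bar k)$ acts
transitively on $Q(\bar k)$.
\end{proo}

\subsection{Representability}

\begin{theo}\label{main_proper}
The schematic image $G'$ is a proper flat group scheme, and $G\to G'$ is
finite.
\end{theo}

\begin{proo}
We first find a model $\Gamma$ for which $\gamma_k$ is a monomorphism. If
$p=0$, take $\Gamma=G$ (proposition~\ref{kernel}). If $p>0$, start from
$\Gamma_0=G$. As long as $\Gamma_i$ does not have this property,
lemmas~\ref{contraction} and~\ref{step} give a radicial model
$\Gamma_{i+1}$.

Suppose that we reach $\Gamma_s$. Choose an \'etale morphism
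$\Spec(B)\to\Gamma_s$ meeting the special fibre, and a prime $\mathfrak p$
minimal over $\pi B$. Write
$\Gamma_i\times_{\Gamma_s}\Spec(B_{\mathfrak p})=\Spec(B_i)$. By the
assertion on supports in lemma~\ref{step}, we have strict inclusions of
$B_{\mathfrak p}$-modules
$$
B_0\supsetneq B_1\supsetneq\dots\supsetneq B_s=B_{\mathfrak p}.
$$
Proposition~\ref{conductor} gives $s\le\ell(\ell+1)m$. So the process
stops, and we have found $\Gamma$.

For any scheme $T\to F$, the space $\Gamma\times_FT$ is closed in
$\Gamma\times T$ by proposition~\ref{diagonal}, hence proper over $T$. Its
fibres over points of $T$ are monomorphisms, since $\gamma_K$ and
$\gamma_k$ are. It is therefore finite over $T$, and by Nakayama's lemma it
is a closed subscheme of $T$. Lemma~\ref{recognition} now gives
$\Gamma=G'$. In particular $\Gamma$ is a group. A separated group algebraic
space of finite type over a discrete valuation ring is a scheme
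(\cite{An}, th\'eor\`eme 4.B), and this concludes the proof.
\end{proo}

Together with proposition~\ref{kernel}, this proves Theorem A(i).

\section{Schematic images for affine schemes}\label{affine}

In this section $G$ and $X=\Spec(A)$ are as in Theorem A(ii), and $H=G_K$.
Recall that $H$ is separated and that its connected components are of
finite type (\cite{SGA3}, VI$_{\rm A}$). The letter $T$ denotes a connected
component of $H$, and $S$ denotes a finite union of components.

\subsection{Coefficient algebras}

The tautological point $g\in F(S)$ gives an automorphism $g^*$ of
$\cO(S\times X)=\cO(S)\otimes A$. Let $C_S\subset\cO(S)$ be the
$R$-subalgebra generated by the coefficients of the elements $g^*(a)$ and
$(g^{-1})^*(a)$, for $a\in A$. It is torsion-free, hence flat.

\begin{prop}\label{coefficients}
The schematic closure of $S$ is $\bar S=\Spec(C_S)$, and $\bar S\to F$ is a
closed immersion.
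\end{prop}

\begin{proo}
Put $\Gamma=\Spec(C_S)$. By lemma~\ref{forms}(2), $g^*$ and its inverse
preserve $C_S\otimes A$. So $g$ factors as $S\to\Gamma\to F$.

Let $h\in F(B)$ for some $R$-algebra $B$. By lemma~\ref{forms}(2) again,
$\Gamma\times_F\Spec(B)$ is the spectrum of the quotient of $C_S\otimes B$
obtained by equating each coefficient of $g^{\pm1}$ with the corresponding
coefficient of $h^{\pm1}$. The former generate $C_S$, so this ring is a
quotient of $B$. Hence $\Gamma\to F$ is a closed immersion. By
lemma~\ref{recognition}, it remains to prove that $S=\Gamma_K$.

First let $S=H^0$. The $\cO(H^0)$-comodule $A_K$ is the filtered union of
its finite-dimensional subcomodules. The kernels of these representations
have trivial intersection and $H^0$ is noetherian, so one of them, say $V$,
is faithful. Then $H^0\to\GL(V)$ is a closed immersion. Thus $H^0$ is
affine, and its ring is generated by the matrix entries of $g$ and $g^{-1}$
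on $V$. By lemma~\ref{forms}(1) these entries lie in $C_S\otimes K$. So
$H^0=\Gamma_K$, and $H^0\to F_K$ is a closed immersion.

In general, after a finite extension of $K$, the scheme $S$ is a finite
union of cosets of $H^0$. They are closed in $F_K$ by translation, and
pairwise disjoint in $F_K$ by faithfulness. Hence $S\to F_K$ is a closed
immersion, and so is $S\to\Gamma_K$. The latter is injective on functions,
so it is an isomorphism.
\end{proo}

\subsection{Representability}

\begin{theo}\label{main_affine}
If $G$ is quasi-compact, then $G'$ is a flat affine group scheme, which is
finite if $G$ is. In general, let $\Sigma$ be the set of components $T$
such that $\bar T$ contains $1\in F(k)$. If $\Sigma$ is finite, then $G'$
is a flat group scheme. Otherwise $G'$ is not a scheme.
\end{theo}

\begin{proo}
If $G$ is quasi-compact, take $S=H$ in proposition~\ref{coefficients} to
get $G'=\Spec(C_H)$. If $G$ is finite, the coefficients lie in $\cO(G)$, so
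$C_H$ is a finite $R$-module.

We turn to the general case. Suppose that $G'$ is a scheme, and let $U$ be
an affine open neighbourhood of the unit of $G'_k$. For $T\in\Sigma$, the
nonempty open subset $U\cap\bar T$ of the flat scheme $\bar T$ meets $T$.
Since $U_K$ is quasi-compact, $\Sigma$ is finite.

Conversely, suppose that $\Sigma$ is finite, and let $S_0$ be the union of
its members. Note that $\bar S$ is set-theoretically the union of the
$\bar T$ with $T\subset S$. Note also that the sheaf $G'$ is the union of
the $\bar S$, because the generic fibre of an affine scheme is
quasi-compact.

We claim that each $\bar S$ meets only finitely many $\bar T$. If
$T\not\subset S$ and $\bar T$ meets $\bar S$, then the morphism
$\bar S\times\bar T\to F$, $(s,t)\mapsto s^{-1}t$, takes the value $1$ at a
geometric point of the special fibre. Its source is flat, so it factors
through the closure of $S^{-1}T$, which is again a finite union of
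components. One of these components thus belongs to $\Sigma$. Hence $T$
meets the quasi-compact set $SS_0$, and the claim follows.

By the claim, $U_S=\bar S\setminus\bigcup_{T\not\subset S}\bar T$ is open
in $\bar S$. For $S'\supset S$, the open subscheme
$\bar{S'}\setminus\bigcup_{T\not\subset S}\bar T$ of $\bar{S'}$ is flat
with generic fibre $S$. So it lies in $\bar S$ and equals $U_S$. The $U_S$
therefore form a filtered system of open immersions, whose union is a flat
scheme contained in $G'$. By the claim, every $\bar S$ lies in some
$U_{S'}$. So this union is $G'$.
\end{proo}

This proves Theorem A(ii).

\section{Examples}\label{examples}

\subsection{A schematic image which is not a scheme}\label{counterexample}

Let $R=\bZ_p$, and let the constant group scheme $G=\bZ_R$ act on
$X=\Spec(R[x])$ by $x\mapsto x+n$. The group $G$ is locally of finite type,
flat and pure, and it acts faithfully on $X_K$. The map
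$R[x]\to\prod_jR[x]/(x^j)$ is universally injective. So all the assumptions
of Theorem A(ii) of \cite{Ro2} are satisfied.

However, $G'$ is not a scheme. If it were, the sections given by the
integers $n\in p\bZ$ would all pass through the unit of $G'_k$, since they
act trivially on $X_k$. An affine neighbourhood of that point would contain
them all. Its generic fibre would then be a quasi-compact infinite subset
of the discrete scheme $\bZ_K$, which is absurd.

The difficulty lies in the third step of the proof of lemma 4.3.2 of
\cite{Ro2}, which glues the schematic images of affine open subschemes of
$G$. The glued scheme need not be a subsheaf of $F$. Here, covering $G$ by
its sections gives back $G$.

\subsection{The conductor for $\bZ/p\bZ$}

Let $R$ have characteristic $p>0$, and let $G=\bZ/p\bZ=\Spec(C)$ with
$C=R[t]/(t^p-t)$. Let it act on $\bA^1_R$ by $x\mapsto x+\pi^nt$, with
$n\ge1$. Then $\cO(N)=C/(\pi^nt)$, so $\ell=n(p-1)$. By
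proposition~\ref{coefficients},
$$
\cO(G')=R[\pi^nt]=\bigoplus_{i=0}^{p-1}R\,\pi^{ni}t^i .
$$
The least power of $\pi$ carrying $C$ into this ring is $\pi^\ell$, so
proposition~\ref{conductor}(1) is optimal. The first pinching has ring
$R+\pi C$. For $p>2$ this is not a Hopf subalgebra, since the coproduct of
$\pi t^2$ contains the term $2\pi\,t\otimes t$. This is why models were not
required to be groups.

\begin{thebibliography}{SGA3}

\bibitem[An]{An} {\sc S. Anantharaman}, {\em Sch\'emas en groupes, espaces
homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em.
Soc. Math. France 33 (1973), 5--79.

\bibitem[Ar]{Ar} {\sc M. Artin}, {\em Algebraization of formal moduli II.
Existence of modifications}, Ann. of Math. 91 (1970), 88--135.

\bibitem[DHS]{DHS} {\sc N. D. Duong, P. H. Hai, J. P. dos Santos}, {\em On
the structure of affine flat group schemes over discrete valuation rings,
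I}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018), 977--1032.

\bibitem[DN]{DN} {\sc A. Dhillon, B. Nasserden}, {\em Finite extensions of
abelian schemes and duality for commutative group stacks},
arXiv:2609.02826.

\bibitem[EGA]{EGA} {\sc A. Grothendieck, J. Dieudonn\'e}, {\em \'El\'ements
de g\'eom\'etrie alg\'ebrique II, IV}, Publ. Math. IH\'ES 8, 20, 24, 28, 32
(1961--1967).

\bibitem[Fe]{Fe} {\sc D. Ferrand}, {\em Conducteur, descente et pincement},
Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem[Gr]{Gr} {\sc A. Grothendieck}, {\em Technique de descente et
th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique I}, S\'eminaire
Bourbaki, expos\'e 190 (1959).

\bibitem[KLU]{KLU} {\sc S. Kleiman, J. Lipman, B. Ulrich}, {\em The source
double-point cycle of a finite map of codimension one}, in Complex
Projective Geometry, London Math. Soc. Lecture Note Ser. 179 (1992),
199--212.

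\bibitem[Kn]{Kn} {\sc D. Knutson}, {\em Algebraic spaces}, Lecture Notes in
Math. 203, Springer (1971).

\bibitem[Ko]{Ko} {\sc J. Koll\'ar}, {\em Quotients by finite equivalence
relations}, in Current Developments in Algebraic Geometry, MSRI Publ. 59
(2012), 227--256.

\bibitem[LS]{LS} {\sc D. Lorenzini, S. Schr\"oer}, {\em Moderately ramified
actions in positive characteristic}, arXiv:1904.08371.

\bibitem[Ra]{Ra} {\sc M. Raynaud}, {\em Sp\'ecialisation du foncteur de
Picard}, Publ. Math. IH\'ES 38 (1970), 27--76.

\bibitem[RG]{RG} {\sc M. Raynaud, L. Gruson}, {\em Crit\`eres de platitude
et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Ro1]{Ro1} {\sc M. Romagny}, {\em Effective model of a finite group
action}, arXiv:math/0601639.

\bibitem[Ro2]{Ro2} {\sc M. Romagny}, {\em Effective models of group
schemes}, J. Algebraic Geom. 21 (2012), 643--682; arXiv:0904.3167.

\bibitem[SGA3]{SGA3} {\sc M. Demazure, A. Grothendieck}, {\em Sch\'emas en
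groupes}, Lecture Notes in Math. 151--153, Springer (1970).

\bibitem[To]{To} {\sc D. Tossici}, {\em Effective models and extension of
torsors over a discrete valuation ring of unequal characteristic},
arXiv:0803.3730.

\bibitem[TT]{TT} {\sc M. Temkin, I. Tyomkin}, {\em Ferrand pushouts for
algebraic spaces}, Eur. J. Math. 2 (2016), 960--983.

\end{thebibliography}

\end{document}
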